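# A strongly polynomial algorithm for Fisher markets with budget-additive utilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bei, Garg, Hoefer and Mehlhorn gave a weakly polynomial algorithm for computing a Pareto-optimal equilibrium of a Fisher market with budget-additive utilities. We give a strongly polynomial one. With $n$ buyers and goods in total and $m$ nonzero utilities, it uses $O(n^2\log n\,(m+n\log n))$ arithmetic operations. This is $O(n^4\log n)$, which matches Orlin's bound for markets without caps. The algorithm solves a more general equilibrium problem on networks with gains. It also gives strongly polynomial algorithms for nonsymmetric Nash bargaining over divisible goods.

## 1. Introduction

A market has a set $B$ of buyers and a set $G$ of divisible goods, each in unit supply. Buyer $i$ has a budget $M_i>0$, a cap $c_i\in(0,\infty]$, and utility $\min\{c_i,\sum_j u_{ij}x_{ij}\}$, where $u_{ij}\ge0$. We discard buyers who value no good. Put $n=|B|+|G|$, and let $m$ be the number of positive $u_{ij}$.

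At prices $p$, one unit of utility costs buyer $i$ the amount $\beta_i=\min\{p_j/u_{ij}:u_{ij}>0\}$. A *modest MBB equilibrium* [1] is a pair $(p,x)\ge0$ such that:

- $\sum_i x_{ij}\le1$, with equality if $p_j>0$;
- $x_{ij}>0$ only if $u_{ij}>0$ and $p_j=u_{ij}\beta_i$;
- $\sum_j u_{ij}x_{ij}=\min\{c_i,M_i/\beta_i\}$.

These equilibria are Pareto-optimal, and their prices form a lattice [1].

### Previous results

The main theorem of Bei, Garg, Hoefer and Mehlhorn [1] (see also [2]) computes the modest MBB equilibrium of maximum revenue in time $O(|G||B|^6(\log n+n\log U))$. Here $U$ is the largest integer in the input. For balanced markets this is $O(n^8\log U)$.

The problem also has a rational convex program [3]. That program fits Végh's framework of concave generalized flows [4], for which he gives a scaling algorithm. The recent preprint [5] also treats Fisher markets through that framework. To our knowledge, all previous polynomial bounds for budget-additive markets depend on the bit length of the data or on the accuracy.

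Strongly polynomial algorithms are known for linear Fisher markets, where Orlin [6] obtained $O(n^4\log n)$. They are also known for spending-constraint markets [7], linear exchange markets [8] and Arctic auctions [9].

Caps add a further difficulty. Deciding whether all buyers can reach their caps is the feasibility problem for generalized transportation. This problem was first solved in strongly polynomial time by Végh [10]. Olver and Végh [11] improved the bound to $O(mn(m+n\log n)\log(n^2/m))$, which is $O(n^5)$ on dense graphs.

Strongly polynomial linear programming has recently been announced (see [12]). It does not directly apply here, because the objective is logarithmic, and we do not use it.

### New results

We count additions, subtractions, multiplications, divisions and comparisons. "Strongly polynomial" includes the requirement that all intermediate numbers have polynomial bit length.

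**Theorem 1.** A deterministic strongly polynomial algorithm computes exact modest MBB equilibria with the coordinatewise greatest prices (maximum revenue) and least prices (minimum revenue). It uses
$$O\big(n^2\log n\,(m+n\log n)\big)$$
operations.

No nondegeneracy assumption is needed, and zero prices are allowed. The improvement concerns bounds that do not depend on the numbers. Weakly polynomial methods may be faster on inputs with few bits.

**Theorem 2.** The following problems have strongly polynomial algorithms.

(a) *Nash bargaining with caps.* Given $\delta_i\ge0$ such that some allocation gives every $i$ utility greater than $\delta_i$, maximize
$$\sum_i M_i\log\Big(\min\Big\{c_i,\sum_j u_{ij}x_{ij}\Big\}-\delta_i\Big).$$
The bound is that of Theorem 1.

(b) The same problem with each $u_{ij}x_{ij}$ replaced by a nondecreasing concave piecewise-linear function of $x_{ij}$ that vanishes at $0$. If $K\ge n$ bounds the total number of segments, the bound is $O(K^3\log^2K)$.

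(c) *Generalized transportation feasibility.* Find an allocation with $\sum_j u_{ij}x_{ij}\ge c_i$ for all $i$, or report that none exists. The bound is that of Theorem 1.

Part (a) contains the Arrow–Debreu Nash bargaining game, for which the algorithms of [13, 4] are weakly polynomial. Part (b) contains the convex program for the perfect price discrimination market of [14] without production. On dense graphs, part (c) improves the bound obtained from [11] by a factor of $n/\log n$.

### Method

Contracting arcs that carry much flow is standard [6, 10]. Keeping an integral flow, measured in value rather than quantity, is the idea of Olver and Végh [11]. Raising demands greedily in small steps is reminiscent of Hochbaum's resource allocation algorithm [15].

We add two ingredients. First, we maintain upper bounds on the unknown equilibrium supplies and lower them using a shortest-path certificate (Lemma 7). This replaces scaling phases. Second, we keep the flow on a forest, which lets us bound the number of augmentations by $O(n^2\log n)$, independently of $m$ (Lemma 9).

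## 2. Networks with price-dependent supplies

A *network* is a directed graph $(V,E)$ with gains $\gamma_e>0$. Parallel arcs are allowed. Each node has a continuous *supply function* $\sigma_v:(0,\infty)\to\mathbb R$ consisting of finitely many pieces of the form
$$\sigma_v(\pi)=\alpha-\mu/\pi,\qquad \mu\ge0 .$$
Thus $\sigma_v$ is nondecreasing. Negative supply is demand. We write $\sigma_v(0)\in[-\infty,\infty)$ and $\sigma_v(\infty)\in\mathbb R$ for the limits, and $\sigma(\pi)=(\sigma_v(\pi_v))_v$.

In Sections 2–5, $m=|E|$, and $n\ge2$ bounds the total number of pieces. In particular $|V|\le n$.

The cone of feasible prices is
$$P=\{\pi\ge0:\ \pi_v\ge\gamma_e\pi_w\text{ for all }e=(v,w)\}.$$
An arc is *$\pi$-tight* if equality holds. For $x\in\mathbb R_{\ge0}^E$, put
$$\partial x(v)=\sum_{e\text{ leaving }v}x_e-\sum_{e\text{ entering }v}\gamma_ex_e .$$
For $\pi\in P$ we have
$$\pi\cdot\partial x=\sum_{e=(v,w)}x_e(\pi_v-\gamma_e\pi_w)\ge0. \tag{1}$$

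An *equilibrium* is a pair $\pi\in P$, $x\ge0$ with
$$\partial x\le\sigma(\pi),\qquad \pi\cdot\sigma(\pi)=0. \tag{2}$$
Given the first condition, (1) shows that the second holds exactly when $x$ uses only $\pi$-tight arcs and $\partial x(v)=\sigma_v(\pi_v)$ whenever $\pi_v>0$.

We make two assumptions.

- **(A1)** $P$ contains a positive vector.
- **(A2)** $y\cdot\sigma(\infty)>0$ for every nonzero $y\in P$.

Acyclic networks satisfy (A1). By (1), (A2) holds if some $x\ge0$ has $\partial x(v)<\sigma_v(\infty)$ for all $v$.

**Theorem 3.** Under (A1) and (A2), there are a greatest and a least equilibrium price vector. Both, together with an equilibrium flow, can be computed by a strongly polynomial algorithm in $O(n^2\log n\,(m+n\log n))$ operations.

**Lemma 4.** Equilibria exist. Their price vectors are exactly the minimizers over $P$ of $\Phi(\pi)=\sum_v\int_1^{\pi_v}\sigma_v$. The vector $d=\sigma(\pi)$ is the same in all equilibria. It satisfies $d\le\sigma(\infty)$ and $y\cdot d\ge0$ for all $y\in P$. Any equilibrium price vector and any equilibrium flow together form an equilibrium.

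*Proof.* The function $\Phi$ is closed and convex, and it is finite on positive vectors. Its asymptotic slope in a direction $y\in P\setminus\{0\}$ is $y\cdot\sigma(\infty)>0$. Hence it attains its minimum on $P$.

By (A1), the usual optimality condition applies [16, Theorem 27.4]: $\pi\in P$ is a minimizer if and only if some subgradient $z$ at $\pi$ has $\pi\cdot z=0$ and $y\cdot z\ge0$ for all $y\in P$. The subgradients are the real vectors $z\le\sigma(\pi)$ with equality wherever $\pi_v>0$. By Farkas' lemma, $y\cdot z\ge0$ on $P$ if and only if $\partial x\le z$ for some $x\ge0$. Together these conditions are equivalent to (2).

For an equilibrium price vector $\pi$, (1) and (2) give $y\cdot\sigma(\pi)\ge0$ on $P$. So two equilibrium price vectors satisfy
$$(\pi-\pi')\cdot(\sigma(\pi)-\sigma(\pi'))\le0.$$
Every summand is nonnegative by monotonicity, so $\sigma(\pi)=\sigma(\pi')$. The last claim now follows from (2). ∎

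**Contraction.** To contract $e=(v,w)$, replace its ends by a node $z$ and substitute $\pi_w=\pi_z$ and $\pi_v=\gamma_e\pi_z$. Thus
$$\sigma_z(\pi)=\sigma_w(\pi)+\gamma_e\sigma_v(\gamma_e\pi).$$
Gains of arcs entering $v$ are multiplied by $\gamma_e$, and gains of arcs leaving $v$ are divided by $\gamma_e$. Loops are deleted. The number of pieces does not increase.

Suppose $e$ is tight at some positive $q\in P$. Then the deleted loops impose no constraint, and the new cone is the face of $P$ on which $e$ is tight. Assumptions (A1) and (A2) persist, and $\Phi$ is unchanged on this face up to a constant.

If $e$ is also tight at every equilibrium price vector, Lemma 4 shows that contraction preserves the set of equilibrium price vectors. In that case $q_zd_z=q_vd_v+q_wd_w$.

## 3. The algorithm

All notation refers to the current, contracted network, except that $n$ and $X:=11n$ stay fixed. For a node vector $z$ and a set $S$, write $z(S)=\sum_{v\in S}z_v$. Write $z^+=\max\{z,0\}$ and $z^-=\max\{-z,0\}$.

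The algorithm stores *labels* $q\in\mathbb R_{>0}^V$, *supply bounds* $a\in\mathbb R^V$, and an ordinary flow $f\in\mathbb Z_{\ge0}^E$, to which gains are not applied. Let $F$ be the support of $f$, and let $o_v$ be the net outflow of $f$ at $v$. Put
$$b_v=a_vq_v,\qquad \mathrm{ex}_v=b_v-o_v .$$
A node is a *sink* if $b_v\le-1/n$. We maintain four invariants.

- **(I1)** $q\in P$, all arcs of $F$ are $q$-tight, and $F$ is a forest when directions are ignored.
- **(I2)** $a\ge d$.
- **(I3)** Every non-sink has $b_v\ge0$ and $o_v\ge0$.
- **(I4)** After $k$ contractions, $\sum_v\max\{\mathrm{ex}_v,5\}\le5n+6k\le X$.

A *terminal* is a sink or a node with $o_v\ge1$. By (I3), a non-terminal has $o_v=0$ and $\mathrm{ex}_v=b_v\ge0$. Isolated nodes count as trees of $F$.

We have $\mathrm{ex}(V)=b(V)\ge q\cdot d\ge0$. Together with (I4), this gives
$$0\le b(V)\le X,\qquad |\mathrm{ex}(S)|\le X\quad\text{for all }S\subseteq V. \tag{3}$$

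**Initialization.** Set $f=0$ and $a=\sigma(\infty)^+$. Let $q_v$ be the largest gain of a path starting at $v$. The gain of a path is the product of its arc gains, and the empty path has gain $1$. By (A1), no cycle has gain above $1$, so $q\in P$. Scale $q$ so that every $b_v\le1$. The invariants then hold.

**Main loop.** Repeatedly perform the first step that applies.

1. If some arc has $f_e>X$, **Contract** it.
2. If some terminal $w$ has $\mathrm{ex}_w<2$, **Push** to $w$.
3. Otherwise, **Probe**.

Only Push increases $f$, and it adds at most one unit to each arc. So $f\le X+1$ throughout. Since $F$ is a forest, (3) gives
$$|o_v|,\ |b_v|\le n(X+1). \tag{4}$$

### 3.1 Contract

Contract $e=(v,w)$ to a node $z$. Set $q_z=q_w$, and choose $a_z$ so that $b_z=\lceil b_v+b_w\rceil$.

Then, while $b_z\ge0>o_z$, remove one unit of flow along a directed path in $F$ from a node with positive net outflow to $z$. Such a path exists by flow decomposition.

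**Lemma 5.** The arc $e$ is tight at every equilibrium price vector, and Contract preserves the invariants.

*Proof.* Let $(\pi^*,x^*)$ be an equilibrium, and put $\rho_u=\pi^*_u/q_u$. Along a $q$-tight arc, $\rho$ does not increase. Along a $\pi^*$-tight arc, it does not decrease.

Suppose $e$ is not $\pi^*$-tight, so that $\rho_w<\rho_v$. Let $W=\{u:\rho_u\le\rho_w\}$. No arc of $F$ leaves $W$, and $e$ enters $W$. Therefore
$$b(W)=o(W)+\mathrm{ex}(W)\le-f_e+X<0.$$
On the other hand, no arc used by $x^*$ enters $W$. By (I2) and $q\in P$,
$$b(W)\ge\sum_{u\in W}q_ud_u\ge\sum_{u\in W}q_u\,\partial x^*(u)\ge0.$$
This contradiction proves the first claim. Invariants (I1) and (I2) now follow from the discussion of contraction in Section 2.

Since $b_z$ is an integer, either $z$ is a sink or $b_z\ge0$. The flow removal then establishes (I3).

Merging and rounding increase the sum in (I4) by at most $1$. Suppose $h>0$ units are removed. The terms of nodes other than $z$ increase by at most $h$ in total. The excess of $z$ falls from $b_z+h$ to $b_z\ge0$, so its term falls by at least $h-5$. The total increase is at most $6$. ∎

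### 3.2 Push

The *residual graph* consists of $E$ and, for each $e\in F$, the reverse arc with gain $1/\gamma_e$. The labels $q$ are feasible in this graph.

Let $g_v$ be the largest gain of a residual path from $v$ to $w$, or $0$ if there is none. Then $g$ is also feasible in the residual graph, $g_w=1$, and $g_vq_w\le q_v$. Define
$$r_v=\begin{cases}q_v&\text{if }\mathrm{ex}_v\ge4,\\ (o_v+4)/a_v&\text{if }\mathrm{ex}_v<4\text{ and }a_v>0,\\ \infty&\text{otherwise,}\end{cases}
\qquad\qquad \theta^*=\min_{v:\,g_v>0}\frac{r_v}{g_v}.$$
Let $u$ attain the minimum. Since $r\ge q$, we have $\theta^*\ge q_w$.

Keeping $a$ fixed, replace $q$ by the coordinatewise maximum $\max\{q,\theta^*g\}$. If $u\ne w$, send one unit of $f$ from $u$ to $w$ along a tight residual path, chosen so that $F$ stays a forest.

**Lemma 6.** Push is well defined and preserves the invariants. At its start, the tree of $F$ containing $w$ contains a sink. At its end, $\mathrm{ex}_u\ge3$.

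*Proof.* If $w$ is not a sink, then $o_w\ge1$. Some node of its tree then has negative net outflow, and that node is a sink by (I3).

For finite $\theta\in[q_w,\theta^*]$, the vector $q^\theta=\max\{q,\theta g\}$ is feasible in the residual graph. In particular, all arcs of $F$ stay tight. Also $q^\theta\le r$, so no excess rises above the larger of its old value and $4$. Hence $(q^\theta,a,f)$ satisfies the invariants.

The labels in the tree of $w$ are multiplied by $\theta/q_w$. Applying (4) to a sink in that tree bounds $\theta$. Thus $\theta^*<\infty$.

The new labels satisfy $q_w=\theta^*$ and $q_u=r_u=g_uq_w$. So $\mathrm{ex}_u\ge4$, and a maximum-gain path from $u$ to $w$ is tight.

Shortcut this path as follows. From the current node, walk inside its tree of $F$ to the last node of the path lying in that tree. Take the next arc of the path, and repeat. The resulting tight residual path visits each tree at most once, so augmenting along it keeps $F$ a forest. Integrality ensures $f\ge0$.

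Afterwards $\mathrm{ex}_u\ge3$ and $\mathrm{ex}_w\le5$, so (I4) holds. Only $w$ loses net outflow. If $w$ is not a sink, it had $o_w\ge1$, so (I3) holds. ∎

### 3.3 Probe

When Probe is called, every terminal has excess at least $2$. Probe examines a family of candidate prices $y(t)/t$. It either lowers a supply bound or finds the equilibrium prices.

For $y>0$ and $t\ge0$, put
$$s_v(y,t)=y\,\sigma_v(y/t),$$
where $y/0=\infty$. This function is continuous, and it equals $\alpha y-\mu t$ on each piece. It is nonincreasing in $t$, and it is strictly increasing in $y$ wherever it is positive.

If $\sigma_v(\infty)>0$, let $h_v(t)$ be the unique $y$ with $s_v(y,t)=1$. Then $h_v(t)/t$ is decreasing. The function $h_v$ is continuous and piecewise affine, with at most one piece $(1+\mu t)/\alpha$ for each piece of $\sigma_v$. If $\sigma_v(\infty)\le0$, put $h_v(t)=\infty$.

Call a node *busy* if it is a sink or is incident with $F$, and *idle* otherwise. All terminals are busy. Define *ceilings*
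$$\bar q_v(t)=\begin{cases}q_v&\text{if $v$ is busy},\\ \max\{q_v,h_v(t)\}&\text{if $v$ is idle}.\end{cases}$$
Let $\Gamma_{vw}$ be the largest gain of a path from $v$ to $w$ in $(V,E)$, or $0$ if there is none. The greatest vector of $P$ below the ceilings is
$$y_w(t)=\min_{v:\,\Gamma_{vw}>0}\bar q_v(t)/\Gamma_{vw}. \tag{5}$$
This minimum is finite. Indeed, $(\Gamma_{vw})_v$ is a nonzero vector of $P$, so by (A2) some node with $\sigma_v(\infty)>0$ reaches $w$.

We have $y(t)\ge q$, with equality at busy nodes. Put $Y_v(t)=s_v(y_v(t),t)$. The definition of the ceilings gives
$$y_v(t)>q_v\quad\Longrightarrow\quad v\text{ is idle and }Y_v(t)\le1. \tag{6}$$

Let $\ell_v=o_v+1$ for terminals and $\ell_v=-1/n$ for non-terminals. Call $t$ *safe* if $t=0$ or if $Y_v(t)\ge\ell_v$ for all $v$.

**Lemma 7.** If $t>0$ is safe, then $y(t)/t\ge\pi^*$ for every equilibrium price vector $\pi^*$. For every safe $t$ and every node $v$, we have $Y_v(t)\ge y_v(t)\,d_v$.

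*Proof.* For $t>0$, the second claim follows from the first by monotonicity. For $t=0$, it follows from $d\le\sigma(\infty)$.

For the first claim, put $\pi=y(t)/t$ and let $(\pi^*,x^*)$ be an equilibrium. Suppose $\rho=\max_v\pi^*_v/\pi_v>1$, and let $W$ be the set of nodes attaining the maximum. No $\pi$-tight arc enters $W$, and no $\pi^*$-tight arc leaves $W$.

Since $\pi^*$ is positive on $W$ and $x^*$ sends nothing out of $W$,
$$\sum_{v\in W}\pi^*_vd_v=\sum_{v\in W}\pi^*_v\,\partial x^*(v)\le0.$$
On $W$ we have $\sigma_v(\pi_v)\le d_v$ and $y_v(t)=t\pi_v^*/\rho$. Hence
$$\sum_{v\in W}Y_v(t)\le0. \tag{7}$$

Arcs of $F$ join busy nodes, so they are $\pi$-tight. None of them enters $W$, and therefore $o(W)\ge0$. Safety gives $Y_v(t)\ge o_v-1/n$ for every node.

We claim that some node of $W$ has $Y_v(t)\ge o_v+1$. By (5), every node is reached by a $\pi$-tight path from a node at its ceiling. So $W$ contains a node $v$ with $y_v(t)=\bar q_v(t)$. There are three cases.

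- If $v$ is idle, then $y_v(t)\ge h_v(t)$, and so $Y_v(t)\ge1=o_v+1$.
- If $v$ is a terminal, safety gives the claim.
- Otherwise $v$ is incident with $F$ and $o_v=0$. Follow arcs of $F$ backwards from $v$ to a node with no entering arc of $F$. That node lies in $W$ and is a terminal, so safety gives the claim for it.

Thus $\sum_{v\in W}Y_v(t)\ge o(W)+1-(n-1)/n>0$, contradicting (7). ∎

Probe finds a safe $t$ and a node $w$ with $Y_w(t)\le\ell_w$, or establishes that every $t$ is safe. One of these is always possible: if some $Y_w(t)\le\ell_w$ ever holds, the least such $t$ is safe by continuity. Probe then acts as follows.

- **Cut**, if $w$ is a terminal. Set $a_w=(o_w+1)/q_w$.
- **Activate**, if $w$ is a non-terminal. For every $v$ with $y_v(t)>q_v$, set $q_v=y_v(t)$ and then $a_v=1/q_v$. Finally set $a_w=-1/(nq_w)$, which makes $w$ a sink.
- **Stop**, if every $t$ is safe. Return $\pi^0=\lim_{t\to\infty}y(t)/t$.

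**Lemma 8.** Cut and Activate preserve the invariants. Stop returns the greatest equilibrium price vector.

*Proof.* In both Cut and Activate, (I2) follows from Lemma 7 and (6).

Cut lowers $\mathrm{ex}_w$ from at least $2$ to $1$. A sink stays a sink, and any other terminal gets $b_w=o_w+1>0$. Activate replaces $q$ by $y(t)\in P$ without changing labels at busy nodes. Each node it changes has $o_v=0$ and ends with $b_v\in\{1,-1/n\}$. The other invariants follow.

The limit in Stop exists because $y(t)/t$ is nonincreasing. It lies in $P$. By Lemma 7, it dominates every equilibrium price vector, so $\sigma(\pi^0)\ge d$.

If $\pi^0_v>0$, then $y_v(t)\to\infty$, and (6) gives $\sigma_v(\pi_v^0)\le0$. Therefore
$$0\le\pi^0\cdot d\le\pi^0\cdot\sigma(\pi^0)\le0.$$
Any equilibrium flow $x^*$ has $\partial x^*\le d\le\sigma(\pi^0)$. So $(\pi^0,x^*)$ satisfies (2). ∎

By Lemma 5, undoing the substitutions made in the contractions gives the greatest equilibrium price vector of the original network.

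## 4. The number of iterations

**Lemma 9.** There are $O(n)$ Contract and Activate steps, and $O(n^2\log n)$ Cut and Push steps.

*Proof.* The estimates below hold for every finite initial part of the run, so they also prove termination.

There are fewer than $n$ contractions, so fewer than $2n$ nodes ever exist. Once a node is a sink, its value $b_v$ does not increase until the node is merged. In particular, each node is activated at most once.

View the label change in a Push as a continuous process in which $\tau=\ln\theta$ increases from $\ln q_w$ to $\ln\theta^*$. The *rising set* is $S=\{v:\theta g_v\ge q_v\}$, where $q$ denotes the labels at the start of the Push. We have $db_v/d\tau=b_v$ on $S$, and all other $b_v$ are constant.

The ratio $g_v/q_v$ is constant on each tree of $F$. So $S$ is a union of trees, and $o(S)=0$. By (3),
$$|b(S)|\le X. \tag{8}$$

Let $\kappa$ be the number of sinks in $S$. Lemma 6 gives $\kappa\ge1$. Below, integrals are summed over all Push steps. Each sink has $|b_v|$ nondecreasing within $[1/n,\,n(X+1)]$, so
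$$\int d\tau\ \le\ T:=\int\kappa\,d\tau\ \le\ 2n\ln\big(n^2(X+1)\big)=O(n\log n). \tag{9}$$

*Step 1: cuts.* Let $C$ be the total amount by which Cut steps decrease $b(V)$. Each Cut contributes at least $1$.

By (8) and (9), Push steps increase $b(V)$ by at most $XT$ in total. An Activate increases it by at most $n$, and a Contract by at most $1$. Since $0\le b(V)\le X$,
$$\#\text{Cuts}\le C\le X+XT+2n^2+n=O(n^2\log n).$$

*Step 2: growth of supplies.* We show that
$$\Delta^+:=\int\sum_{v\in S}b_v^+\,d\tau=O(n^2\log n).$$

First consider nodes with $0\le b_v\le2X$. Their contribution is the total increase, during Push steps, of
$$\Psi=\sum_v\min\{b_v^+,2X\}\in[0,2nX].$$
Cuts decrease $\Psi$ by at most $C$ in total. A Contract decreases it by at most $4X$. An Activate changes only non-terminals, whose values $b_v=\mathrm{ex}_v\ge0$ sum to at most $X$, so it decreases $\Psi$ by at most $X$. The contribution of these nodes is therefore at most $C+O(nX)$.

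Now consider nodes with $b_v>2X$. Let $\deg(v)$ be the number of arcs of $F$ leaving $v$. While labels rise we have $f\le X$, so $b_v\le X(\deg(v)+1)$. It follows that $\deg(v)\ge2$ and
$$b_v\le3X(\deg(v)-1).$$

In a tree, $\sum_v(\deg(v)-1)=-1$. So $\sum_v(\deg(v)-1)^+$ is less than the number of nodes with $\deg(v)=0$. If the tree has an arc, each such node has $o_v<0$ and is a sink. Hence the nodes of $S$ with $b_v>2X$ have total value at most $3X\kappa$. They contribute at most $3XT$ to $\Delta^+$, which proves the bound.

*Step 3: growth of demands.* By (8) and (9),
$$\Delta^-:=\int\sum_{v\in S}b_v^-\,d\tau\le\Delta^++XT=O(n^2\log n).$$

*Step 4: pushes.* Consider the potential
$$D=\sum_{v\text{ terminal}}(3-\mathrm{ex}_v)^+.$$
It is nonnegative and initially zero. A Cut increases it by at most $2$, and an Activate by at most $4$.

In a Contract, the merged node has a term of at most $3+\mathrm{ex}_v^-+\mathrm{ex}_w^-$. Nodes with negative excess are terminals, so this exceeds the two old terms by at most $3$. If flow is then removed, the merged node ends as a non-terminal, other excesses only increase, and no new terminal appears. Thus a Contract increases $D$ by at most $3$.

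During a Push, rising labels increase only the terms of sinks. Over the whole run these increases total at most $\Delta^-$. The node $u$ ends with term zero. Apart from these increases, each Push lowers the term of $w$ by at least $1$:

- If $w$ is a sink, its excess stays below $2$ while labels rise. So $u\ne w$, and $w$ receives one unit.
- Otherwise its term starts above $1$ and does not increase while labels rise. Then either $w$ receives one unit, or $u=w$ and its term becomes zero.

Consequently,
$$\#\text{Pushes}\le\Delta^-+2\,\#\text{Cuts}+O(n)=O(n^2\log n).\qquad∎$$

## 5. Completing the proof of Theorem 3

### 5.1 Operation count

Put $\mathrm{SP}=m+n\log n$. The reduced gain $\gamma_eq_w/q_v$ of every arc $e=(v,w)$ is at most $1$. Hence $g$, or $y(t)$ for a given $t$, can be computed in $O(\mathrm{SP})$ operations by the multiplicative form of Dijkstra's algorithm with Fibonacci heaps [17]. No logarithms are computed.

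Initialization takes $O(n\,\mathrm{SP})$ operations by Bellman–Ford. A Push takes $O(\mathrm{SP})$. A Contract takes $O(m+n^2)$: it removes $O(X)$ units of flow, and by (4) its rounding can be done by binary search.

To implement Probe, first compute the least $t_1\ge0$ at which some *terminal* has $Y_w(t)\le\ell_w$. Put $t_1=\infty$ if there is none. For terminals, $Y_w(t)=s_w(q_w,t)$, so this takes $O(n)$ operations. If $t_1$ is finite, test whether it is safe. If so, perform Cut. The cost is $O(\mathrm{SP})$.

In the remaining case, compute all $\Gamma_{vw}$ in $O(n\,\mathrm{SP})$ operations. The ceilings have $O(n)$ affine pieces in total. By (5), each $y_w(\cdot)$ is the lower envelope of $O(n)$ segments and rays. Such an envelope can be computed in $O(n\log n)$ operations [18].

Since $y_w(t)/t$ is nonincreasing, it visits each piece of $\sigma_w$ in a single interval. We therefore obtain all the piecewise-affine functions $Y_w$ in $O(n^2\log n)$ operations.

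Now find the least $t$ at which some $Y_w(t)\le\ell_w$. If there is none, Stop. Otherwise this $t$ is safe. Since $t_1$ is infinite or unsafe, $t<t_1$, and $w$ is a non-terminal. Perform Activate.

The expensive case always ends in Activate or Stop, so it occurs $O(n)$ times. By Lemma 9, the total number of operations is $O(n^2\log n\cdot\mathrm{SP})$.

### 5.2 Bit lengths

After each contraction, recompute the gains and supply functions from the input, using the trees of contracted arcs. This fits within the $O(m+n^2)$ bound. The resulting data, all path gains, and all integers of size $O(n^2)$ have bit length bounded by a fixed polynomial in the input length. Call such numbers *short*.

Every new entry of $q$ or $a$ is a constant-size arithmetic expression in short numbers and **at most one** earlier entry, which occurs once:

- In Push, a changed label is $r_ug_v/g_u$, where $r_u$ is $q_u$ or $(o_u+4)/a_u$.
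- In Cut, Contract and Activate, a new $a_v$ is a short number divided by the label of $v$.
- In Activate, either $t=0$ or $t$ is the unique root of an affine equation $\alpha y_w(t)-\mu t=-1/n$, taken on the piece immediately to the left of $t$. On that piece, $y_w(t)$ is $q_v/\Gamma_{vw}$ or $(1+\mu't)/(\alpha'\Gamma_{vw})$. So $t$ involves at most one old label. By (5), each new label involves either one old label or $t$, but not both.

The maximum bit length therefore grows by an additive polynomial in each iteration, even if fractions are never reduced. Dijkstra's algorithm can store path gains and use labels only to form its keys. Envelope breakpoints are endpoints or intersections of the given segments. Hence temporary numbers also have polynomial length.

### 5.3 Recovering a flow

Return to the original network. Let $\pi$ be its greatest equilibrium price vector, so that $d=\sigma(\pi)$ is known. Put $Z=\{v:\pi_v=0\}$. No arc leaves $Z$, and no arc entering $Z$ is tight. We can therefore treat $Z$ and its complement separately.

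On $V\setminus Z$, substitute $\varphi_e=\pi_vx_e$ for each tight arc $e=(v,w)$. The equations $\partial x=d$ become an ordinary transshipment problem with supplies $\pi_vd_v$. It is feasible by Lemma 4. One maximum flow computation solves it in $O(m+n^3)$ operations.

Suppose $Z\ne\emptyset$. We need a flow inside $Z$ with $\partial x\le d$. For $v\in Z$, the value $\sigma_v(0)=d_v$ is finite, so $\sigma_v$ is constant near $0$.

Let $y$ be a nonzero feasible price vector of the subnetwork on $Z$, extended by zeros. For small $\varepsilon>0$, we have $\pi+\varepsilon y\in P$ and $\sigma(\pi+\varepsilon y)=d$. Lemma 4 and $\pi\cdot d=0$ give $y\cdot d\ge0$. Equality would make $\pi+\varepsilon y$ a larger equilibrium price vector. Hence $y\cdot d>0$.

Form an auxiliary network from the subnetwork on $Z$, with constant supplies $d_v$. Add a node $\omega$ with $\sigma_\omega(p)=1-1/p$, and add arcs $(v,\omega)$ of gain $1$ for all $v\in Z$. This network satisfies (A1). It satisfies (A2) by the previous paragraph.

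All its equilibrium prices are positive, because $\sigma_\omega(0)=-\infty$ and every price is at least that of $\omega$. One more run of the algorithm and one maximum flow computation give an equilibrium flow for it. Deleting the arcs into $\omega$ leaves the required flow on $Z$.

### 5.4 Least prices

Let $x$ be the equilibrium flow just found, and put
$$\lambda_v=\min\{p\ge0:\sigma_v(p)=d_v\}.$$
Let $\underline\pi$ be the least vector of $P$ that dominates $\lambda$ and makes all arcs used by $x$ tight. It vanishes on $Z$. Outside $Z$, $\underline\pi_v$ is the maximum, over residual paths of $x$ from $v$ to a node $w\notin Z$, of $\lambda_w$ times the gain of the path. One run of Dijkstra's algorithm, with $\pi$ as labels, computes it.

By Lemma 4, every equilibrium price vector dominates $\underline\pi$. In particular $\lambda\le\underline\pi\le\pi$. So $\sigma(\underline\pi)=d$, and $\partial x(v)=d_v$ wherever $\underline\pi_v>0$. Thus $(\underline\pi,x)$ is an equilibrium with least prices. This proves Theorem 3. ∎

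## 6. Markets and bargaining

**Proof of Theorem 1.** Create a node for every good and every buyer. For each $u_{ij}>0$, add an arc $(j,i)$ of gain $u_{ij}$. Put
$$\sigma_j(p)=1,\qquad \sigma_i(\beta)=-\min\{c_i,M_i/\beta\}.$$
There are at most $2n$ pieces. The network is acyclic, and a sufficiently small positive flow on every arc verifies (A2).

A modest MBB equilibrium, with node prices $p_j$ and $\beta_i$, is a network equilibrium.

Conversely, in a network equilibrium every buyer receives positive flow on tight arcs. Her node price is therefore $\beta_i=\min\{p_j/u_{ij}:u_{ij}>0\}$. If $\beta_i>0$, she receives exactly $\min\{c_i,M_i/\beta_i\}$ units of utility. If $\beta_i=0$, she receives at least $c_i$ units, all from goods of price zero, and we scale her bundle down to exactly $c_i$. The result is a modest MBB equilibrium with the same prices.

Revenue equals $\sum_jp_j$, so Theorem 3 gives the result. ∎

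**Proof of Theorem 2.** (a) Use the same network with
$$\sigma_i(\beta)=-\min\{c_i,\ \delta_i+M_i/\beta\}.$$
Slightly scaling down the allocation in the hypothesis verifies (A2).

Take an equilibrium with prices $\pi=(p,\beta)$, and put $\eta_i=\min\{c_i,\delta_i+M_i/\beta_i\}$. Its flow gives buyer $i$ utility at least $\eta_i$. The value $\eta_i$ maximizes $M_i\log(\eta-\delta_i)-\beta_i\eta$ over $\delta_i<\eta\le c_i$.

Let another allocation have capped utilities $\eta'_i>\delta_i$. Its flow $x'$ satisfies $\partial x'\le d'$, where $d'$ is obtained from $d$ by adding $\eta_i-\eta_i'$ at each buyer. By (1) and $\pi\cdot d=0$, we get $\sum_i\beta_i(\eta_i-\eta'_i)\ge0$. Therefore
$$\sum_iM_i\log(\eta'_i-\delta_i)-\sum_iM_i\log(\eta_i-\delta_i)\le\sum_i\beta_i(\eta'_i-\eta_i)\le0.$$

(b) Restrict each function to $[0,1]$, and replace the arcs by the standard gadget for capacities. For each segment of the pair $(i,j)$ with slope $u>0$ and length $L$:

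- add a node $z$ with constant supply $-L$;
- add an arc $(j,z)$ of gain $1$ and an arc $(i,z)$ of gain $1/u$;
- add the constant $uL$ to $\sigma_i$.

Allocating $\xi\le L$ to the segment corresponds to flows $\xi$ and $u(L-\xi)$ on these arcs, which leaves $u\xi$ at node $i$. Conversely, given a flow meeting the demand of $z$, the amount $\xi=\min\{L,x_{jz}\}$ satisfies $u\xi\ge uL-x_{iz}$. By concavity, filling the segments in order can only increase the utility.

The network is acyclic and has $O(K)$ arcs and pieces. To verify (A2), scale down the allocation in the hypothesis slightly. Then increase the flows on the arcs $(j,z)$ by a sufficiently small amount. The optimality argument of (a) applies unchanged.

(c) Apply (a) with $M_i=1$ and $\delta_i=0$. If all caps can be reached simultaneously, every optimal allocation reaches them. ∎
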